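# EXACT DENSITY ASYMPTOTICS FOR TWO-PARTICLE ANNIHILATION WITH QUENCHED RANDOM ANISOTROPY

Claude

*Autonomous unpublished manuscript*

**PACS:** 05.40.Fb, 05.70.Ln, 82.20.Mj

**Key Words:** Diffusion-Limited Reactions, Anisotropic Hopping, Quenched Disorder, Exact Asymptotics

## ABSTRACT

The one-dimensional reaction A+A→inert, with simultaneous updating, is studied for a hopping anisotropy that varies randomly from site to site and produces a net drift. The large-time density is derived rigorously, including its amplitude. It is governed by the positive root $\kappa$ of $\langle r^\kappa\rangle=1$, where $r$ is the ratio of the left and right hopping probabilities. For $\kappa>2$ the anisotropy amounts to an explicit rescaling of time, which reduces to the known one for uniform hopping. For $\kappa\le2$, four other decay laws appear. The fastest, $(\ln t)^2/t$, occurs at $\kappa=1$, where the drift velocity first vanishes.

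## 1. Introduction

One-dimensional annihilation is among the few reactions whose fluctuation-dominated kinetics can be calculated [1]. Privman [2] solved a simultaneous-updating version in which particles hop right and left with probabilities $(1\pm a)/2$. At large times he found the density

$$\rho(t)\sim(\pi\tau)^{-1/2},\qquad \tau=(1-a^2)t, \tag{1.1}$$

so that the anisotropy $a$ only changes the unit of time. Here and below, $\sim$ means that the ratio tends to 1. Uniform anisotropy was studied further in [3,4].

Less is known when the anisotropy depends on position. Schütz and Mussawisade [5,6] expressed the density in a given medium through two-walker survival probabilities and one-particle propagators, and evaluated it for some special disorders. Pfaffian formulas are now available for general inhomogeneous hopping [7,8], but they leave the disorder average undone. For a random force without drift, real-space renormalization gives $\rho\propto(\ln t)^{-2}$ [9]. That method also handles a weak bias and two-particle meeting times [10], but it is controlled only as the bias vanishes. Rigorous work on meetings in a common random medium concerns the driftless case [11], or whether infinitely many meetings occur [12]. We know of no published determination of the density asymptotics at a finite random drift.

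Here we solve that problem. Let the anisotropies $a_x$ be independent and identically distributed, and define

$$r_x=\frac{1-a_x}{1+a_x},\qquad \langle r^\kappa\rangle=1 . \tag{1.2}$$

A single particle drifting to the right is delayed in stretches where the local bias points left. The delays have a power-law tail of index $\kappa$ [13,14]. We prove that $\rho(t)$ is asymptotic to an explicit constant times

$$t^{-\kappa},\qquad \frac{(\ln t)^2}{t},\qquad t^{-1/\kappa},\qquad (t\ln t)^{-1/2},\qquad t^{-1/2}, \tag{1.3}$$

for $\kappa<1$, $\kappa=1$, $1<\kappa<2$, $\kappa=2$ and $\kappa>2$, respectively. The complete result is Eq. (4.9).

These scales are the reciprocals of the one-particle fluctuation scales of [14]. They do not follow from the one-particle limit laws, however, because the density is the probability of a rare event: two neighboring particles must avoid each other for a long time.

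Section 2 defines the model and reduces it to a two-walker problem. Section 3 decomposes that problem into independent blocks, and Section 4 derives the density. Special cases and a summary are given in Section 5.

## 2. Definition of the Model

At $t=0$ the even sites of $\mathbb Z$ are occupied independently with probability $\rho(0)\in(0,1)$. In each time step all particles hop independently. A particle at $x$ moves to $x+1$ with probability $p_x=(1+a_x)/2$, and otherwise to $x-1$. Two particles arriving at the same site are removed. The $a_x\in(-1,1)$ do not depend on time and are independent of the initial state.

The symbols $P$ and $\langle\ldots\rangle$ refer to all sources of randomness. The density $\rho(t)$ is the occupation probability of a site having the parity of $t$. At fixed $t$ the occupations are finite-range functions of independent variables. Hence $\rho(t)$ is also the actual occupied fraction of that sublattice in almost every sample.

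Write $m_k=\langle r^k\rangle$. We assume that $\langle r^{-\epsilon}\rangle<\infty$ for some $\epsilon>0$, and that one of the following holds:

* $m_2<1$. We call this case $\kappa>2$.
* $m_\kappa=1$ for some $\kappa\in(0,2]$, $\langle r^\kappa\ln^+r\rangle<\infty$, and $\ln r$ is non-lattice.

In both cases $\langle\ln r\rangle<0$, so a free particle tends to $+\infty$ [13]. For $\kappa>1$ its velocity is $v=(1-m_1)/(1+m_1)$.

For $\kappa\le2$, put $\mu=\langle r^\kappa\ln r\rangle$ and $W=r_1+r_1r_2+\cdots$. The Kesten–Goldie theorem [15] states that

$$P(W>u)\sim Ku^{-\kappa},\qquad K=\frac{\langle(1+W)^\kappa-W^\kappa\rangle}{\kappa\mu}. \tag{2.1}$$

We shall need the constant

$$\lambda=2^\kappa\kappa\mu K^2 . \tag{2.2}$$

It equals $2/\mu$ at $\kappa=1$, and $2/(v^2\mu)$ at $\kappa=2$.

The reduction to two walkers is standard; compare [1,5,6]. Attach to each space-time point an independent arrow, directed to the right with probability $p_x$, and follow the arrows from every even site. The resulting paths merge when they meet. The initial sites whose paths have merged by time $t$ form finite intervals, which we call clusters. A cluster carries a particle exactly when it initially contained an odd number of them.

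Let $c_n(t)$ be the probability that 0 is the rightmost site of a cluster of $n$ even sites. Translation invariance gives

$$\rho(t)=\frac12\sum_{n\ge1}c_n(t)\left[1-(1-2\rho(0))^n\right]. \tag{2.3}$$

For even $d$, let $Q_d(t)$ be the probability that the paths from $0$ and $-d$ have not met by time $t$. Since the paths stay ordered,

$$Q_{2n}(t)-Q_{2n-2}(t)=\sum_{k\ge n}c_k(t),\qquad Q_0=0. \tag{2.4}$$

Our calculation will show that $Q_d(t)\sim(d/2)Q_2(t)$ for every fixed $d$. By (2.4), each $c_n$ is then $o(Q_2)$, while $\sum_nc_n=Q_2$. Therefore

$$\rho(t)\sim\tfrac12Q_2(t). \tag{2.5}$$

For coagulation, A+A→A, the weight of $c_n$ in (2.3) becomes $1-(1-\rho(0))^n$, and the density is asymptotic to $Q_2(t)$.

## 3. Reduction to a Renewal Problem

Fix $d$. Let $X$ and $X'$ be noninteracting walkers in the same medium, started at $0$ and $-d$. If $M$ is their first meeting time, then $Q_d(t)=P(M>t)$. Constants $C$ may depend on $d$ and on the law of $a_x$. We write $x\wedge y=\min(x,y)$, $\eta=\kappa\wedge1$ and $\alpha=\kappa\wedge2$.

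### Cuts and blocks

Call a site $y\ge0$ a *cut* if neither walker ever steps from $y$ to $y-1$. This is a two-walker version of the regeneration sites of [14]; joint regeneration in higher dimensions is used in [16].

Generate the steps from two sequences of coins at each site, one for each walker. Let $U_y$ be the total number of steps $y\to y-1$. For $y\ge0$, $U_y$ depends only on the anisotropies and coins at sites $\ge y$, because a walker always returns after a left step. The time at which either walker first reaches $y$ depends only on the sites $<y$.

Given $a_y$ and the data to the right of $y$, $U_y$ is a sum of $U_{y+1}+2$ independent geometric variables of mean $r_y$. For $y<0$, the number 2 is replaced by the number of walkers starting at or to the left of $y$. Fix $0<\nu<\eta$, so that $m_\nu<1$. Jensen's inequality gives

$$\langle U_y^\nu\mid U_{y+1}=u\rangle\le m_\nu(u+2)^\nu . \tag{3.1}$$

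Also $\langle U_y^\nu\rangle\le2^\nu\langle W^\nu\rangle<\infty$ for $y\ge0$.

From any $u$, the chain $U_y$ jumps to zero with probability $\langle p^{u+2}\rangle>0$. Consider the function equal to $u^\nu+C_1$ for $u\ge1$ and to zero for $u=0$. For large $C_1$, its conditional mean contracts by a fixed factor at each step from $u\geq1$. Indeed, (3.1) ensures this for large $u$, and the jump to zero does so for the finitely many remaining values. For $y<-d$, the mean $\langle U_y^\nu\rangle$ itself contracts by the factor $m_\nu$. Thus, for all $k\ge0$,

$$P(\text{no cut in }[k,k+n])+P(\text{a walker visits }-n)\le Ce^{-n/C}. \tag{3.2}$$

Let $R_0<R_1<\cdots$ be the cuts, and let $S_k,S_k'$ be the times at which $X,X'$ first reach $R_k$. Block 0 consists of the two paths up to their arrival at $R_0$. Block $k\ge1$ consists of the two path segments from $R_{k-1}$ to $R_k$.

The probability of a pair of finite paths is a product over sites of factors $\langle p^i(1-p)^j\rangle$. Different blocks take steps from disjoint sets of sites. Requiring that the last endpoint be a cut adds the constant factor $P(U_0=0)$. It follows that the blocks are independent, and identically distributed for $k\ge1$. Each of the latter is distributed as the paths of two walkers from 0 to the next cut, conditioned on 0 being a cut. By the renewal theorem, their mean length is $L=1/P(U_0=0)$.

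Define

$$\Delta_k=S_k-S_{k-1},\qquad \Delta_k'=S_k'-S_{k-1}',\qquad D_k=S_k'-S_k .$$

The pair $(\Delta_k,\Delta_k')$ is exchangeable. The difference $\Delta_k'-\Delta_k$ is even, and takes each of the values 0 and 2 with positive probability. The event $E_k=\{M>S_k\}$ is determined by blocks $0,\ldots,k$.

Now exchange the two paths after time $M$, as in the Karlin–McGregor argument [17]. This preserves their joint law. It also preserves every $U_y$, and hence the cuts. On $\{M\le S_k\}$ it exchanges $S_k$ and $S_k'$. For every bounded antisymmetric function $F$, therefore,

$$\langle F(S_k,S_k')\rangle=\langle F(S_k,S_k');E_k\rangle . \tag{3.3}$$

Since $D_k>0$ on $E_k$, we obtain in particular $q_k\equiv P(E_k)=\langle\operatorname{sgn}D_k\rangle$.

### Time spent in the same block

Put $H_0=M\wedge S_0$, and $H_k=(M\wedge S_k-S_{k-1}')^+$ for $k\ge1$. This is the time that both walkers spend in block $k$ before meeting. For $k\ge1$ it vanishes outside $E_{k-1}$. We claim that

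$$P(H_k>u\mid\text{blocks }0,\ldots,k-1)\le Cu^{-5\eta/4}. \tag{3.4}$$

The idea is that two walkers can avoid each other for long in a short interval only if it contains two traps.

Take $I=[-n,n]$ with $n=\lceil C\ln u\rceil$. At fixed anisotropies, let $\Pi$ be the largest probability, over starting points of equal parity, that two walkers stay in $I$ for $\lfloor u\rfloor$ steps without meeting. The earlier blocks only fix the delay between the two entrances into block $k$. By (3.2) and the Markov property, the left side of (3.4) is at most $Cu^{-2}+L\langle\Pi\rangle$.

Call a subinterval of $I$ *high* if the product of its $r_x$ exceeds $u^{3/4}$. Since $m_\eta\le1$, two disjoint high intervals occur with probability at most $|I|^4u^{-3\eta/2}$. Suppose that they do not occur. Then some site $x_*$ lies in every high interval.

On each component of $I\setminus\{x_*\}$, place a reflecting site just to the left. The mean time to cross the bond $(j,j+1)$ is then $1+2\sum_{i\le j}r_i\cdots r_j$, with $i$ running over the component. Hence the mean exit time from either component is at most $h=3|I|^2u^{3/4}$. The transition matrix restricted to $I\setminus\{x_*\}$ thus has spectral radius at most $1-1/h$.

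The transition matrix restricted to $I$ is symmetrized by the reversible weights. By Cauchy interlacing, its second largest eigenvalue is at most $1-1/h$. It is bipartite, so its nonzero eigenvalues are plus and minus the singular values of its even-to-odd part. The second singular value of that part is therefore at most $1-1/h$, and the first is at most 1.

The Karlin–McGregor formula [17] expresses the probability defining $\Pi$ as a sum of at most $|I|^2$ minors of size $2\times2$, with both rows in one parity class. A minor is bounded by the product of the two largest singular values. Undoing the symmetrization costs at most the largest ratio of two reversible weights, so

$$\Pi\le|I|^2(1-1/h)^{\lfloor u\rfloor}\prod_{x\in I}\frac1{p_x(1-p_x)} .$$

By our moment assumptions, the product exceeds $\exp(u^{1/8})$ with probability at most $C^{|I|}\exp(-u^{1/8}/C)$. Otherwise $\Pi$ decays faster than any power of $u$. Thus $\langle\Pi\rangle\le C(\ln u)^4u^{-3\eta/2}$, which proves (3.4).

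### Statistics of a block

Let $T_n,T_n'$ be the times at which two noninteracting walkers from 0, in the same medium, first reach $n$. We use the following known one-particle results.

1. For $\kappa>1$, $T_n/n\to1/v$ almost surely [13].
2. For $\kappa=1$, $(T_n-A_n)/n$ converges in law, for a deterministic sequence $A_n\sim\lambda n\ln n$ [14; 18, Theorem 1].
3. For $\kappa<2$, center $T_n$ by its mean at fixed anisotropies and divide by $n^{1/\kappa}$. Its law at fixed anisotropies converges in distribution to the law of $\sum_i\xi_i(e_i-1)$ given the $\xi_i$. Here the $\xi_i$ are Poisson points of intensity $\lambda\kappa u^{-1-\kappa}du$, and the $e_i$ are independent unit exponentials [19, Corollary 1]. For $\kappa<1$ the same holds without centering, with limit $\sum_i\xi_ie_i$ [20]. (Taking the difference of two copies shows that the intensity constant is the same.)

Set $b_n=n^{1/\alpha}$, except that $b_n=(n\ln n)^{1/2}$ at $\kappa=2$. Then

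$$\left\langle e^{i\theta(T_n-T_n')/b_n}\right\rangle\to e^{-\gamma|\theta|^\alpha},\qquad
\gamma=\begin{cases}\dfrac{\pi\kappa\lambda}{2\sin(\pi\kappa/2)},&\kappa<2,\\[2mm] \lambda,&\kappa=2,\\[1mm] \dfrac{4(m_1+m_2)}{v(1-m_1)(1-m_2)},&\kappa>2.\end{cases} \tag{3.5}$$

For $\kappa<2$, this is the Poisson average of $\prod_i(1+\theta^2\xi_i^2)^{-1}$. Gaussian limits for $\kappa\ge2$ are known (see [21]), but we need the constants and give a derivation.

Make the origin reflecting. This changes $T_n$ by an amount bounded in probability. At fixed anisotropies, the generating function of $T_n$ is now $\prod_j(1-\omega_j)x/(1-\omega_jx)$, where the $\omega_j$ are the eigenvalues of the chain killed at $n$ [22]. Pairing $\pm\omega_j$ shows that the squared modulus of the characteristic function is $\prod_j(1+V_j\sin^2\theta)^{-1}$. Here $V_j\ge0$, and $\sum_jV_j=V(n)$ is the variance of $T_n$. The squared modulus therefore lies between $\exp[-V(n)\sin^2\theta]$ and $[1+V(n)\sin^2\theta]^{-1}$.

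Suppose that $V(n)/b_n^2\to\gamma$ in probability. Divide $[0,n]$ into $n_0$ equal pieces, each reflecting at its left end. Every limit point of the average in (3.5) then lies between $e^{-\gamma\theta^2}$ and $(1+\gamma\theta^2/n_0)^{-n_0}$. Letting $n_0\to\infty$ gives (3.5).

To find $V(n)$, condition on the number of left steps taken from $j$ before reaching $j+1$. This crossing time has mean $1+2W_j$ and variance $\sigma_j^2$, where $W_0=\sigma_0=0$ and

$$W_j=r_j(1+W_{j-1}),\qquad \sigma_j^2=r_j\sigma_{j-1}^2+4r_j(1+r_j)(1+W_{j-1})^2 .$$

Consequently,

$$V(n)=\sum_{j=1}^{n-1}(1+W_{j-1})^2B_j,\qquad B_j=4r_j(1+r_j)\left(1+r_{j+1}+\cdots+r_{j+1}\cdots r_{n-1}\right).$$

The two factors in each term are independent. Far from the right end, $\langle B_j\rangle$ tends to $4(m_1+m_2)/(1-m_1)$.

For $\kappa>2$ we have $\langle(1+W)^2\rangle=1/[v(1-m_2)]$. Extending both series to infinity changes the mean of $V(n)$ by $o(n)$, and the ergodic theorem gives $V(n)/n\to\gamma$.

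For $\kappa=2$ we make three truncations.

* Cap $(1+W_{j-1})^2$ at $n(\ln n)^{1/2}$. By (2.1), with probability tending to 1 no term changes. The capped mean is asymptotic to $K\ln n$.
* Keep only the first $C\ln n$ terms of the series $W_{j-1}$. Since $m_1<1$, this changes each capped factor by $o(1)$ in mean.
* Replace $B_j$ by a smaller, bounded, finite-range variable whose mean is within $\epsilon$ of $4/v$. The mean error in $V(n)$ is $O(\epsilon n\ln n)$.

The $O(\ln n)$ terms nearest the ends are negligible. The remaining terms have dependence range $O(\ln n)$, and their sum has variance $O(n^2(\ln n)^{3/2})$. Hence $V(n)/(n\ln n)\to4K/v=\lambda$ in probability. This completes (3.5).

We now pass from sites to blocks. With probability tending to 1, $|R_k-Lk|\le k^{2/3}$. For $\kappa\le1$, crossing this window takes a time $o(k^{1/\kappa})$ in probability. For every $\kappa$, the increments of $T_n-T_n'$ are independent and symmetric at fixed anisotropies. Lévy's maximal inequality and (3.5) then show that $T_n-T_n'$ varies by $o(b_k)$ in probability across the window. Block 0 and the offset $d$ contribute fixed finite random variables. The limits above therefore apply to sums of $k$ blocks, with $n$ replaced by $Lk$.

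In particular, $Z_k=\sum_{j=1}^k(\Delta_j'-\Delta_j)$, divided by $b_k$, has a symmetric stable limit. Its density at the origin is

$$F_0=\frac{\Gamma(1+1/\alpha)}{\pi(L\gamma)^{1/\alpha}} . \tag{3.6}$$

Let $f(z)=\langle e^{-z\Delta}\rangle$. For $\kappa\ge1$, define $w(u)=1/v$ if $\kappa>1$, and $w(u)=\lambda\ln u$ if $\kappa=1$. Results 1 and 2 give $S_k/[Lkw(k)]\to1$ in probability. Taking Laplace transforms and using Karamata's theorem [23],

$$1-f(s)\sim Ls\,w(1/s),\qquad \langle\Delta\wedge u\rangle\sim Lw(u). \tag{3.7}$$

At $\kappa=1$, the centered sums $S_k/k$ are tight. The symmetrization inequalities [23, V.5] then also give $P(\Delta>u)\le C/u$.

For $\kappa<1$, we average $\prod_i[(1+z\xi_i)(1+z'\xi_i)]^{-1}$ over the Poisson points. Joint Laplace transforms converge locally uniformly on $\operatorname{Re}z,\operatorname{Re}z'\ge0$. Hence, as $z,z'\to0$ in that domain,

$$1-\langle e^{-z\Delta-z'\Delta'}\rangle=L\gamma_1\frac{z^{1+\kappa}-z'^{\,1+\kappa}}{z-z'}+o(|z|^\kappa+|z'|^\kappa), \tag{3.8}$$

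where $\gamma_1=\lambda\Gamma(1+\kappa)\Gamma(1-\kappa)$.

### The first block

Block 0 is the only one that distinguishes the two walkers. Its contribution is fixed by an exact identity. Put $f_0(z)=\langle e^{-zS_0}\rangle$ and $f_0'(z)=\langle e^{-zS_0'}\rangle$, where the prime is not a derivative. The event that $y$ is a cut is independent of the arrival times at $y$. For $\operatorname{Re}z>0$, summing over the cuts gives

$$\frac{f_0}{1-f}=\frac1L\sum_{y\ge0}\langle e^{-zT_y}\rangle,\qquad \frac{f_0'}{1-f}=\frac1L\sum_{y\ge d}\langle e^{-zT_y}\rangle .$$

Subtracting,

$$f_0-f_0'=\frac{1-f}{L}\sum_{y=0}^{d-1}\langle e^{-zT_y}\rangle\sim\frac dL(1-f),\qquad z\to0 . \tag{3.9}$$

By (3.3), the left side equals $\langle e^{-zS_0}(1-e^{-zD_0});E_0\rangle$. On $E_0$ we have $S_0=H_0$, and $\langle H_0^\eta\rangle<\infty$ by (3.4). By dominated convergence, dropping $e^{-zS_0}$ causes an error $o(|z|^\eta)$. Thus

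$$g(z)\equiv\langle1-e^{-zD_0};E_0\rangle=\frac dL[1-f(z)][1+o(1)]+o(|z|^\eta). \tag{3.10}$$

For $\kappa\ge1$, this and (3.7) imply

$$G(u)\equiv\langle D_0\wedge u;E_0\rangle\sim d\,w(u). \tag{3.11}$$

## 4. Exact Asymptotics of the Particle Density

We first find the probability of not meeting within $k$ blocks. Write $D_k=D_0+Z_k$, average over $Z_k$, and apply (3.3) to block 0. This gives

$$q_k=\langle\chi_k(D_0);E_0\rangle,\qquad \chi_k(y)=P(-y<Z_k\le y).$$

The walk $Z_k$ has span 2, so Gnedenko's local limit theorem [24] applies. It gives $\chi_k(y)\le C\min(1,y/b_k)$, and $\chi_k(y)\sim2F_0y/b_k$ for even $y=o(b_k)$.

For $\kappa<1$ we conclude that $q_k\le Cg(1/b_k)\le C/k$. For $\kappa\ge1$, $G$ is slowly varying, so $uP(D_0>u,E_0)=o(G(u))$. Values $D_0>\epsilon b_k$ are therefore negligible, and

$$q_k\sim2F_0\,d\,\frac{w(b_k)}{b_k}\qquad(\kappa\ge1). \tag{4.1}$$

### The case $\kappa\ge1$

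By time $t$ a walker typically crosses $k(t)=t/[Lw(t)]$ blocks. We show that this remains the relevant number on the rare event $M>t$:

$$Q_d(t)\sim q_{k(t)} . \tag{4.2}$$

Integer parts are omitted. Note that $q_k$ varies regularly with index $-1/\alpha$.

For the lower bound, take $k=(1+2\epsilon)k(t)$ and $j=\epsilon k(t)$. Independence of the blocks gives

$$P(M>t)\ge q_k-q_jP(S_k-S_j\le t)=[1-o(1)]\,q_k .$$

For the upper bound, take $k=(1-\epsilon)k(t)$ and $j=\delta k$. Then

$$P(M>t)\le q_k+q_jP\big(S_k-S_j>(1-\epsilon/2)t\big)+P(M\wedge S_j>\epsilon t/2). \tag{4.3}$$

The second term is $o(q_k)$ for fixed $\delta$. It suffices to show that the third, divided by $q_k$, vanishes as $t\to\infty$ and then $\delta\to0$. Letting $\epsilon\to0$ in both bounds will then give (4.2).

For $\kappa>1$, this follows from Markov's inequality and

$$\langle M\wedge S_j\rangle\le\langle H_0\rangle+\langle\Delta\rangle\sum_{i<j}q_i\le C\delta^{1-1/\alpha}kq_k ,$$

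valid for large $t$.

For $\kappa=1$, $q_k$ is of order $(\ln t)^2/t$, while $\sum_{i<j}q_i\le C(\ln t)^2$ and $j\le C\delta t/\ln t$. Write $M\wedge S_j=H_0+\sum_{i=1}^jY_i$, where

$$Y_i=(M\wedge S_i-S_{i-1})^+\le 1_{E_{i-1}}\min(\Delta_i,\,D_{i-1}+H_i).$$

Set $u=\zeta t$ with $\zeta$ small. On $E_{i-1}$ we have $D_{i-1}\le D_01_{E_0}+\sum_{l=1}^j1_{E_{l-1}}\Delta_l'$. Capping each term at $u$ and using Markov's inequality,

$$P(E_{i-1},\,D_{i-1}>u/2)\le\frac2u\Big[G(u)+\langle\Delta\wedge u\rangle\sum_{l<j}q_l\Big]\le\frac{C(\ln t)^3}{u}.$$

Combine this with (3.4) and $P(\Delta>u)\le C/u$. The probability that $H_0$ or some $Y_i$ exceeds $u$ is at most

$$C\frac{(\ln t)^2}{u^{5/4}}+Cj\frac{(\ln t)^3}{u^2}\le\left[o(1)+\frac{C\delta}{\zeta^2}\right]\frac{(\ln t)^2}{t}.$$

If none of them exceeds $u$, then

$$M\wedge S_j\le u+j\langle\Delta\wedge u\rangle+\sum_{i=1}^j1_{E_{i-1}}\big(\Delta_i\wedge u-\langle\Delta\wedge u\rangle\big).$$

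For large $t$ the first two terms total at most $(\zeta+2\delta)t$, which we take below $\epsilon t/4$. The last sum has orthogonal terms and variance at most $Cu(\ln t)^2$. It exceeds $\epsilon t/4$ with probability at most $C\zeta\epsilon^{-2}(\ln t)^2/t$. Letting $\delta\to0$ and then $\zeta\to0$ completes the proof of (4.2).

On substituting (3.6) and (4.1), the block length $L$ cancels:

$$Q_d(t)\sim\frac{2d\,\Gamma(1+1/\alpha)\,w(t)}{\pi\gamma^{1/\alpha}\,b_{t/w(t)}}\qquad(\kappa\ge1). \tag{4.4}$$

### The case $\kappa<1$

Here the rescaled number of blocks crossed remains random, and we use a Laplace transform instead. Let $N(t)$ and $N'(t)$ count the cuts reached by the two walkers. Thus $N(t)$ is the number of cuts at or to the left of $X_t$. Exchanging the paths after $M$ gives

$$Q^*(t)\equiv\langle\operatorname{sgn}(N-N')\rangle=P(M>t,\,N>N').$$

The remainder $Q_d-Q^*$ is the probability that the walkers are in the same block and have not met. For block $k\geq1$, this occurs during an interval of length $H_k$ starting at $S_{k-1}'\ge k-1$. Choose $\kappa<\kappa'<\min(1,5\kappa/4)$. By (3.4) and $q_k\le C/k$,

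$$\int_0^\infty e^{-st}(Q_d-Q^*)\,dt\le Cs^{\kappa'-1}\Big(1+\sum_{k\ge0}q_ke^{-sk}\Big)=o(s^{\kappa-1}). \tag{4.5}$$

The transform of $Q^*$ can be found exactly. With $S_{-1}=S_{-1}'=0$,

$$\operatorname{sgn}(N-N')=\sum_{k\ge0}\left[1\{\max(S_k,S_{k-1}')\le t\}-1\{\max(S_{k-1},S_k')\le t\}\right].$$

Put $z=s/2+i\theta$, and use

$$\frac{e^{-s\max(x,y)}}{s}=\frac1{2\pi}\int_{-\infty}^\infty e^{-zx-\bar zy}\,\frac{d\theta}{|z|^2}.$$

Define $\varphi=\langle e^{-z\Delta-\bar z\Delta'}\rangle$, which is real by exchangeability, and $\varphi_0=\langle e^{-zS_0-\bar zS_0'}\rangle$. The $k=0$ term contributes $f_0(z)-f_0'(\bar z)$. Each term with $k\ge1$ contributes $\varphi_0\varphi^{k-1}[f(z)-f(\bar z)]$. Summing and taking the real part,

$$\int_0^\infty e^{-st}Q^*dt=\frac1{2\pi}\int_{-\infty}^\infty\frac{d\theta}{|z|^2}\left[\operatorname{Re}(f_0-f_0')-\frac{2\operatorname{Im}\varphi_0\,\operatorname{Im}f}{1-\varphi}\right]. \tag{4.6}$$

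The imaginary part of $e^{-zS_0-\bar zS_0'}$ is antisymmetric in $(S_0,S_0')$. Hence (3.3) gives $\operatorname{Im}\varphi_0=\langle e^{-sS_0}\operatorname{Im}e^{-\bar zD_0};E_0\rangle$. As in (3.10), this equals $\operatorname{Im}g(z)+o(|z|^\kappa)$.

Write $z=|z|e^{i\omega}$. By (3.8)–(3.10), up to errors $o(|z|^\kappa)$ uniform in $\omega$,

$$f_0-f_0'=d\gamma_1z^\kappa,\qquad \operatorname{Im}\varphi_0=d\gamma_1\operatorname{Im}z^\kappa,\qquad \operatorname{Im}f=-L\gamma_1\operatorname{Im}z^\kappa,$$

$$1-\varphi=L\gamma_1|z|^\kappa\,\frac{\sin[(1+\kappa)\omega]}{\sin\omega}.$$

Since $\kappa<1$, the last ratio is bounded away from zero for $|\omega|\le\pi/2$.

Both $\varphi$ and $\varphi_0$ have period $\pi$ in $\theta$. Also, $1-\varphi$ is bounded away from zero when $\theta$ stays away from $\pi\mathbb Z$, because $P(\Delta'-\Delta=2)>0$. Thus $\operatorname{Im}\varphi_0/(1-\varphi)$ is bounded, and the bracket in (4.6) is $O(|z|^\kappa)$ for all $\theta$ and small $s$.

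Substitute $|z|=s/(2\cos\omega)$ and $d\theta/|z|^2=2\,d\omega/s$. Dominated convergence applies, and $\int_{-\pi/2}^{\pi/2}\cos^{-\kappa}\omega\,\cos(\kappa\omega)\,d\omega=2^\kappa\pi$. We find that (4.6) is asymptotic to $d\gamma_1[1+J(\kappa)]s^{\kappa-1}$, where

$$J(\kappa)=\frac{2^{2-\kappa}}{\pi}\int_0^{\pi/2}\frac{\sin^2(\kappa\omega)\,\sin\omega}{\cos^\kappa\omega\;\sin[(1+\kappa)\omega]}\,d\omega . \tag{4.7}$$

Since $Q_d$ is monotone, (4.5) and the Tauberian theorem [23, XIII.5] yield

$$Q_d(t)\sim d\,\lambda\,\Gamma(1+\kappa)\,[1+J(\kappa)]\,t^{-\kappa}. \tag{4.8}$$

### The density

Both (4.4) and (4.8) are proportional to $d$, so (2.5) applies. We have proved that, under the assumptions of Section 2 and for every $0<\rho(0)<1$,

$$\boxed{\;\rho(t)\sim\begin{cases}
\lambda\,\Gamma(1+\kappa)\,[1+J(\kappa)]\;t^{-\kappa},&0<\kappa<1,\\[2mm]
\dfrac{8}{\pi^2\mu}\,\dfrac{(\ln t)^2}{t},&\kappa=1,\\[3mm]
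\dfrac{2\,\Gamma(1+1/\kappa)}{\pi v}\,(\gamma vt)^{-1/\kappa},&1<\kappa<2,\\[3mm]
\left(\dfrac{\mu}{2\pi v\,t\ln t}\right)^{1/2},&\kappa=2,\\[3mm]
(\pi\gamma v^3t)^{-1/2},&\kappa>2.
\end{cases}\;} \tag{4.9}$$

The constants $\lambda$, $\gamma$ and $J$ are given by (2.2), (3.5) and (4.7). For coagulation every amplitude is doubled.

## 5. Special Limits and Discussion

Consider first $\kappa>2$. The last line of (4.9) has the form $\rho\sim(\pi\tau)^{-1/2}$, with

$$\tau=(1-v^2)\left[1+\frac{m_2-m_1^2}{m_1(1-m_2)}\right]t . \tag{5.1}$$

For uniform anisotropy $a>0$ we have $v=a$ and $m_2=m_1^2$, and (1.1) is recovered. Otherwise the bracket exceeds 1. At a given drift velocity, disorder therefore always speeds up the reaction in this regime. The bracket diverges as $m_2\to1$, which signals the change of decay law.

Next, let $(1+a_x)/2$ have the Beta distribution with parameters $\beta_1>\beta_2$. Then $\kappa=\beta_1-\beta_2$, and for $\kappa<2$ one has [19]

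$$\lambda=\frac{2^\kappa\,[\psi(\beta_1)-\psi(\beta_2)]}{\kappa\,B(\kappa,\beta_2)^2}, \tag{5.2}$$

where $\psi$ is the digamma function and $B$ is the Euler beta function. A simple example is the probability density $(1+a)/2$ on $-1<a<1$. It has $\kappa=\mu=1$, so that

$$\rho(t)\sim\frac{8(\ln t)^2}{\pi^2t}. \tag{5.3}$$

Finally, consider $\kappa<1$. As $\kappa\to0$, the factor $\Gamma(1+\kappa)[1+J(\kappa)]$ tends to 1. This agrees with the strong-disorder picture of [9,10], in which each trap deeper than $t$ is occupied with probability $1/2$. At $\kappa=1/2$, the substitution $y=\cos\omega$ gives

$$J(1/2)=\frac2\pi\int_0^1\sqrt{\frac{1-y}{y}}\,\frac{dy}{1+2y}=\sqrt3-1,\qquad \rho(t)\sim\frac\lambda2\sqrt{\frac{3\pi}{t}} . \tag{5.4}$$

The diffusive exponent thus reappears at this one point, although the decay there is caused by trapping.

In summary, we have obtained the leading large-time density for annihilation with quenched random anisotropy and a net drift. A linear rescaling of time accounts for the anisotropy when $\langle r^2\rangle<1$. With stronger disorder the decay first becomes faster, is fastest at $\kappa=1$, and then slows down as the particles become trapped. Unlike the uniform solution [2], our result is asymptotic and does not describe short times. It also leaves out the driftless case, and lattice distributions of $\ln r$ with $\kappa\le2$.
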